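\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\g}{\mathfrak{g}}

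\begin{document}
\title{Rigidity and Galois theory of quantized symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be any filtered quantization of a conical symplectic singularity $X$, and let $G,H$ be finite groups of automorphisms of $A$. If the smooth locus of $X$ is simply connected, we show that every isomorphism $A^G\to A^H$ extends to an automorphism of $A$, so that $G$ and $H$ are conjugate. In general, we construct a finite universal cover of $A$ and show that $A^G\cong A^H$ exactly when the lifts of $G$ and $H$ to this cover are conjugate. In particular, $A$ is always rigid. Along the way we show that $A$ is finite over its center after reduction modulo a large prime, and we determine the associated graded algebra of that center.
\end{abstract}

\maketitle

\section{Introduction}

Alev and Polo \cite{AP} proved that a Weyl algebra, or the enveloping algebra of a semisimple Lie algebra, is never isomorphic to its ring of invariants under a nontrivial finite group. For the first Weyl algebra, Alev, Hodges and Velez \cite{AHV} showed that the ring of invariants determines the group up to isomorphism. Tikaradze \cite{T2,T3} extended this to all Weyl algebras and to enveloping algebras. Following \cite{T4}, an algebra with the first property is called \emph{rigid}, and an algebra with the second is called \emph{strongly rigid}. We study these properties for the following class of algebras.

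\begin{defin}
A \emph{symplectic cone} over an algebraically closed field $\kk$ is a normal affine variety $X=\spec\OO$ of dimension $2n>0$, with a grading $\OO=\bigoplus_{m\geq0}\OO_m$, $\OO_0=\kk$, and a Poisson bracket of degree $-\ell<0$ which is nondegenerate on the smooth locus $X^\circ$. A \emph{filtered quantization} of $X$ is a filtered algebra $A=\bigcup_{m\ge0}A_{\le m}$ with $\Gr A=\OO$, such that $[A_{\le i},A_{\le j}]\subset A_{\le i+j-\ell}$ and the commutator induces the given bracket.
\end{defin}

Over $\CC$, we write $\Pi$ for the algebraic fundamental group of $X^\circ$. One calls $X$ a \emph{conical symplectic singularity} if the symplectic form extends regularly to a resolution \cite{B}. In that case $\Pi$ is finite by a theorem of Namikawa \cite{N}.

The most general rigidity result known to us is \cite[Theorem 1.2]{T4}. It states that a \emph{good} quantization $A$ of a complex symplectic cone is rigid if $\Pi$ is finite, and strongly rigid if $X^\circ$ is simply connected. Goodness is a condition on the reductions of $A$ to prime fields: their centers must contain a lift of $\OO^p=\{f^p: f\in\OO\}$ with a prescribed Poisson bracket. It is checked in \cite{T4} for certain Hamiltonian reductions and for finite $W$-algebras, and it is left open there for general spherical Cherednik algebras.

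Our first result removes this condition for symplectic singularities, and replaces isomorphism of the groups by conjugacy. The groups are not assumed to preserve any filtration.

\begin{theorem}\label{main}
Let $A$ be an arbitrary filtered quantization of a conical symplectic singularity, or a good quantization of a complex symplectic cone with finite $\Pi$. Let $G,H\le\Aut(A)$ be finite and let $\phi:A^G\to A^H$ be an isomorphism.
\begin{enumerate}
\item The groups $G$ and $H$ have the same order and the same composition factors. In particular, $A$ is rigid.
\item If $|G|$ is prime to $|\Pi|$, for instance if $X^\circ$ is simply connected, then $\phi$ extends to an automorphism $\psi$ of $A$, and $\psi G\psi^{-1}=H$.
\end{enumerate}
\end{theorem}

To our knowledge, conjugacy is new already for the Weyl algebras $A_n(\CC)$ with $n\ge2$. Without the coprimality condition, $G$ and $H$ need not even be isomorphic (Proposition \ref{sharp}). Theorem \ref{cover} below says exactly when $A^G\cong A^H$ in general. It holds under a hypothesis that includes both cases of Theorem \ref{main}.

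A complex quantization $A$ is defined over a finitely generated ring $S\subset\CC$, so it has a reduction $A_\kk$ along each homomorphism $S\to\kk=\overline{\mathbb F}_p$, for varying $p$. We say that $A$ has \emph{large center} if $\Gr Z(A_\kk)=\OO_\kk^p$ for a Zariski dense set of these homomorphisms. Good quantizations have large center.

\begin{assumption}\label{ass}
The algebra $A$ is a filtered quantization of a complex symplectic cone, $\Pi$ is finite, and $A$ has large center.
\end{assumption}

\begin{theorem}\label{center}
Let $A$ be a filtered quantization of a conical symplectic singularity. After inverting one nonzero element of $S$, every reduction satisfies $\Gr Z(A_\kk)=\OO_\kk^p$. Thus $A_\kk$ is finite over its center, and $A$ satisfies Assumption \ref{ass}.
\end{theorem}

Etingof \cite[Question 1.1]{E} asked whether every filtered deformation of an affine commutative domain in characteristic $p$ is PI; see \cite{BL} for the current status. Theorem \ref{center} gives a positive answer for the algebras $A_\kk$.

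By an \emph{almost commutative domain} we mean an algebra with an $\mathbb N$-filtration whose associated graded algebra is a connected, finitely generated, commutative domain. An extension $B\subset R$ is \emph{finite} if $R$ is a finitely generated left $B$-module; no compatibility of filtrations is required. We write $\Aut(R/B)$ for the group of automorphisms fixing $B$ pointwise.

\begin{theorem}\label{cover}
Let $A$ satisfy Assumption \ref{ass}. There is an almost commutative domain $\tilde A$, finite over $A$ and unique up to isomorphism over $A$, such that the following hold for every finite $G\le\Aut(A)$.
\begin{enumerate}
\item Every almost commutative domain which is a finite extension of $A^G$ embeds into $\tilde A$ over $A^G$.
\item The group $\pi(A)=\Aut(\tilde A/A)$ is a quotient of $\Pi$. The group $\tilde G=\Aut(\tilde A/A^G)$ preserves $A$, has fixed ring $A^G$, and fits into an exact sequence
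$$1\to\pi(A)\to\tilde G\to G\to1.$$
\item If $A'$ also satisfies Assumption \ref{ass} and $H\le\Aut(A')$ is finite, then every isomorphism $A^G\to A'^H$ extends to an isomorphism $\tilde A\to\tilde A'$.
\end{enumerate}
Consequently, for finite $G,H\le\Aut(A)$, we have $A^G\cong A^H$ if and only if $\tilde G$ and $\tilde H$ are conjugate in $\Aut(\tilde A)$. Moreover, $\Aut(A^G)\cong N_{\Aut(\tilde A)}(\tilde G)/\tilde G$.
\end{theorem}

Rigidity also takes the following stronger form.

\begin{cor}\label{endo}
Let $A$ satisfy Assumption \ref{ass}. Every endomorphism $\phi$ of $A$ such that $A$ is finite over $\phi(A)$ is an automorphism.
\end{cor}

For cones without symplectic singularities we are not able to remove Assumption \ref{ass}. We do not know whether such complex cones exist.

The study of fixed rings through coverings of the center modulo $p$ is due to Tikaradze \cite{T2,T3,T4}, and builds on the work of Belov-Kanel and Kontsevich \cite{BKK} and Tsuchimoto \cite{Ts}. We use these coverings to build extensions of $A_\kk$ itself, and we lift those extensions to characteristic zero. The comparison of degrees with $p$ in Section \ref{s:covers} is in the spirit of \cite{CEW,E}. The role of the Cartier operator for central quantizations goes back to Bezrukavnikov and Kaledin \cite{BK}. The use of $\Pi$ in Lemma \ref{geometry} is close to Losev's work on Harish-Chandra bimodules \cite{L}.

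\section{The center in characteristic \texorpdfstring{$p$}{p}}

In this section $\kk$ is algebraically closed of characteristic $p>\max(2,\ell)$, and $A$ is a filtered quantization of a symplectic cone $X=\spec\OO$ over $\kk$. Put $Z=Z(A)$ and $\theta_f=\{f,-\}$. The vector fields $\theta_f$ span the tangent bundle of $X^\circ$. By normality, $\OO=\Gamma(X^\circ,\OO_{X^\circ})$, and $\theta_f=0$ exactly when $f\in\OO^p$. Hence $\Gr Z\subset\OO^p$.

A derivation $\xi$ of $A$ has \emph{degree $\le e$} if $\xi(A_{\le i})\subset A_{\le i+e}$ for all $i$. It then induces a Poisson derivation $\bar\xi$ of $\OO$ of degree $e$. The corresponding closed $1$-form $\alpha$ on $X^\circ$, defined by $\alpha(\theta_g)=-\bar\xi(g)$, will be called the \emph{form of $\xi$ in degree $e$}. For $a\in A_{\le m}$ with image $f\in\OO_m$, the form of $\ad a$ in degree $m-\ell$ is $df$.

We recall the properties of the Cartier operator $\Car$ on closed $1$-forms \cite[Section 7.1]{Ka}. It is additive, and its kernel consists of the locally exact forms. It satisfies $\Car(f^p\alpha)=f\Car(\alpha)$ and $\Car(f^{p-1}df)=df$. For every vector field $\theta$,
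\begin{equation}\label{cartier}
\langle\Car\alpha,\theta\rangle^p=\alpha(\theta^p)-\theta^{p-1}(\alpha(\theta)).
\end{equation}

\begin{defin}
Let $\delta\ge p\ell$ be an integer or $\infty$. A \emph{$\delta$-lift} of $f\in\OO_m$ is an element $z\in A_{\le pm}$ with image $f^p$ in $\OO_{pm}$, such that $\ad z$ has degree $\le pm-\delta$. For $\delta=\infty$ this means that $z$ is central. We call $\delta$ \emph{attainable} if every homogeneous $f$ has a $\delta$-lift.
\end{defin}

Since $\ad(a^p)=(\ad a)^p$, the value $\delta=p\ell$ is attainable.

\begin{lemma}\label{lifts}
Let $\delta$ be attainable.
\begin{enumerate}
\item Let $y\in A_{\le pm-1}$ and suppose that $\ad y$ has degree $\le e$, where $e\ge pm-\delta$. Then $y=y'+y''$, where $y'\in A_{\le e+\ell}$, $y''\in A_{\le pm-1}$, and $\ad y''$ has degree $\le pm-\delta-1$.
\item If $\delta>p\ell$, every $g\in\OO_m$ has a $\delta$-lift $z=a^p-y$, where $a\in A_{\le m}$ lifts $g$ and $y\in A_{\le p(m-\ell)+\ell}$. We call such a lift \emph{normalized}.
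\item Let $z$ be as in (2), and let $\xi$ be a derivation of degree $\le e$ with form $\alpha$. Then $\xi(z)\in A_{\le e+p(m-\ell)+\ell}$, and its image in $\OO_{e+p(m-\ell)+\ell}$ is $\langle\Car\alpha,\theta_g\rangle^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As long as the symbol of $y$ is a $p$-th power, subtract a $\delta$-lift with that symbol. The sum $y''$ of the subtracted elements has the required properties. The remainder $y'$ is either zero or has symbol outside $\OO^p$. In the latter case $\ad y'$ has degree exactly $\deg y'-\ell$, so $\deg y'\le e+\ell$.

(2) Take any $\delta$-lift $z_0$ and apply (1) to $a^p-z_0$ with $e=p(m-\ell)$. Then $a^p-y'=z_0+y''$ is a $\delta$-lift.

(3) Let $h$ be the image of $y$ in $\OO_{p(m-\ell)+\ell}$. The derivation $(\ad a)^p-\ad y$ has degree $<p(m-\ell)$, so $\theta_h=\theta_g^p$. In characteristic $p$ we have
$$\xi(z)=(\ad a)^{p-1}(\xi a)-\xi(y).$$
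Both terms lie in the stated piece of the filtration. The image of their difference is
$$\theta_g^{p-1}(\bar\xi g)-\bar\xi h=\alpha(\theta_g^p)-\theta_g^{p-1}(\alpha(\theta_g)),$$
and \eqref{cartier} applies.
\end{proof}

\begin{theorem}\label{centerp}
Suppose that $\OO$ is Frobenius split and has no nonzero homogeneous skew-symmetric biderivation of degree $\le-2\ell$. Then $\Gr Z=\OO^p$.
\end{theorem}

\begin{proof}
A derivation of sufficiently negative degree kills the generators of $A$. So it is enough to show that if a finite $\delta$ is attainable, then so is $\delta+1$.

For $f\in\OO_m$ choose a $\delta$-lift $z_f$, and let $\alpha_f$ be the form of $\ad z_f$ in degree $pm-\delta$. By Lemma \ref{lifts}(1), another choice changes $\alpha_f$ by an exact form. Thus
$$\beta(f,g)=\langle\Car\alpha_f,\theta_g\rangle\in\OO$$
is well defined. For $f,f'$ of equal degree and $c\in\kk$, the element $z_f+c^pz_{f'}$ is a $\delta$-lift of $f+cf'$. For any homogeneous $f,f'$, the element $z_fz_{f'}$ is a $\delta$-lift of $ff'$, with form $f^p\alpha_{f'}+f'^p\alpha_f$. Hence $\beta$ extends to a biderivation of $\OO$.

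Suppose that $\beta\ne0$. By \eqref{cartier}, for $f\in\OO_m$ and $g\in\OO_{m'}$ the element $\beta(f,g)^p$ is homogeneous of degree $p(m+m'-\ell)+\ell-\delta$. Therefore $\delta\equiv\ell\pmod p$. As $\delta\ge p\ell$ and $0<\ell<p$, we get $\delta\ge p\ell+\ell$. So $\beta$ has degree
$$-\ell-(\delta-\ell)/p\le-2\ell.$$
Also, we may take all lifts to be normalized. By Lemma \ref{lifts}(3), $\beta(f,g)^p$ is then the image of $[z_f,z_g]$ in degree $p(m+m'-\ell)+\ell-\delta$. It follows that $\beta$ is skew-symmetric, contrary to the hypothesis.

Thus $\Car\alpha_f=0$, so $\alpha_f$ is a section of the sheaf $F_*\OO_{X^\circ}/\OO_{X^\circ}$ of locally exact forms. By Frobenius splitting, $\alpha_f=dh$ for some $h\in\OO$, which we may take homogeneous of degree $pm-\delta+\ell<pm$. Subtracting a lift of $h$ from $z_f$ gives a $(\delta+1)$-lift of $f$.
\end{proof}

For a Noetherian domain $R$ we write $D(R)$ for its skew field of fractions. If $R$ is almost commutative, the degree extends multiplicatively to $D(R)$, and $\Gr D(R)$ is the homogeneous localization of $\Gr R$. We will use twice the following observation.

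\begin{lemma}\label{outer}
Let $R$ be an almost commutative domain over an algebraically closed field. An inner automorphism of $D(R)$, whose order is finite and invertible in the field, is the identity.
\end{lemma}

\begin{proof}
Conjugation preserves degrees and acts trivially on the commutative algebra $\Gr D(R)$. So it has no eigenvalue other than $1$.
\end{proof}

Next we describe $A$ in codimension one; compare \cite{T1} for the Azumaya property.

\begin{prop}\label{azumaya}
Suppose that $\Gr Z=\OO^p$. Then $Z$ is a finitely generated normal domain, and $A$ is a finite $Z$-module of rank $p^{2n}$. Moreover $A=\bigcap_\pp A_\pp$, where $\pp$ runs over the height one primes of $Z$, and each $A_\pp$ is an Azumaya algebra over $Z_\pp$.
\end{prop}

\begin{proof}
Finite generation and normality pass from $\Gr Z$ to $Z$, and the rank is read off from Hilbert functions. Let $0\ne x\in\bigcap A_\pp$. The ideal $I=\{z\in Z: zx\in A\}$ has codimension at least two, hence so does $\Gr I$. The symbol $\bar x$ satisfies $\bar x\Gr I\subset\OO$, so $\bar x\in\OO$ by normality. In particular $\deg x\ge0$. Subtracting a lift of $\bar x$ and using induction on the degree gives $x\in A$.

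Filter $\End_Z(A)$ by the degree of operators. Its associated graded algebra embeds into $\End_{\OO^p}(\OO)$. The associated graded of the image of $A\otimes_ZA^{op}$ contains $\OO$ and all $\theta_f$, and these generate $\End_{\OO^p}(\OO)$ over $X^\circ$. So the cokernel of $A\otimes_ZA^{op}\to\End_Z(A)$ has dimension at most $2n-2$. Since $A_\pp$ is free over the discrete valuation ring $Z_\pp$, this map is bijective after localizing at $\pp$.
\end{proof}

The Poisson bracket on $Z$, whose form is part of the definition of goodness, can be computed to leading order in general. The formula below extends that of Kac and Radul \cite{KR}.

\begin{prop}\label{free}
Suppose that $\Gr Z=\OO^p$. Let $\hat A$ be a filtered lift of $A$ to the Witt vectors $W_2(\kk)$, such that the components of $\Gr\hat A$ are free and $[\hat A_{\le i},\hat A_{\le j}]\subset\hat A_{\le i+j-\ell}$. Let $G$ be a finite group of $W_2(\kk)$-automorphisms of $\hat A$, of order prime to $p$, which acts faithfully on $A$. Then no nontrivial element of $G$ fixes a divisor of $\spec Z$ pointwise. In particular, $G$ acts faithfully on $Z$.
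\end{prop}

\begin{proof}
For $z\in Z$ with a lift $\hat z\in\hat A$, the map $\frac1p\ad\hat z$ induces a derivation of $A$. Its restriction to $Z$ does not depend on the lift. This defines a $G$-invariant Poisson bracket on $Z$.

Let $z_f=a^p-y$ be a normalized $\infty$-lift of $f\in\OO_m$. Lift $a,y$ to elements $\hat a,\hat y$ of the same degrees. Put $\partial=\ad\hat a$, and let $\mu$ be left multiplication by $\hat a$. Then $\ad(\hat a^p)=\mu^p-(\mu-\partial)^p$, so
$$\ad(\hat a^p-\hat y)=p\mu^{p-1}\partial-\sum_{j=2}^{p-1}(-1)^j\binom pj\mu^{p-j}\partial^j+(\partial^p-\ad\hat y).$$
The last bracket vanishes modulo $p$ and has degree $\le p(m-\ell)$. Thus all terms are divisible by $p$, and all but the first have degree $\le pm-2\ell$. So $\frac1p\ad(\hat a^p-\hat y)$ has degree $\le pm-\ell$, with form $f^{p-1}df$. By Lemma \ref{lifts}(3), for a normalized $\infty$-lift $z_g$ of $g\in\OO_{m'}$,
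$$\{z_f,z_g\}\in A_{\le p(m+m'-\ell)}\quad\text{has image}\quad\langle df,\theta_g\rangle^p=-\{f,g\}^p.$$

Let $J\subset Z$ be the ideal generated by the Pfaffians of all matrices $(\{z_{f_i},z_{f_j}\})_{i,j\le2n}$. Then $\Gr J$ contains the $p$-th powers of the Pfaffians of the matrices $(\{f_i,f_j\})$, and these have no common zero on $X^\circ$. So $\dim Z/J\le2n-2$. Hence $\spec Z$ is smooth and symplectic outside codimension two.

Suppose that $g\in G$ fixes a divisor pointwise. At a general point of the divisor, its differential is semisimple, symplectic, and the identity on a hyperplane. So the differential is the identity. As $g$ has order prime to $p$, it acts trivially on the local ring, hence on $Z$. By the Skolem--Noether theorem $g$ is inner on $D(A)$, and $g=1$ by Lemma \ref{outer}.
\end{proof}

\section{Quantizations with large center}

Let $R$ be an almost commutative domain over $\CC$. A \emph{model} of $R$ is a filtered algebra $R_S$ over a finitely generated ring $S\subset\CC$, such that $R_S\otimes_S\CC=R$ as filtered algebras and $\Gr R_S$ is finitely generated with free components. Models exist, by lifting a presentation of $\Gr R$ and using generic freeness. Any two become isomorphic after enlarging $S$.

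A statement holds for \emph{almost all} $\kk$ if it holds for all homomorphisms $S\to\kk=\overline{\mathbb F}_p$ once a nonzero element of $S$ is inverted. For almost all $\kk$, the algebra $\Gr R_\kk$ is a domain of the same dimension as $\Gr R$. Likewise, almost all reductions of a symplectic cone are symplectic cones.

By Chevalley's theorem on images, having large center is unaffected by enlarging $S$, so it does not depend on the model. The $\mathbb F_p$-points of $\spec S$, for varying $p$, are dense \cite{VWW}. Hence good quantizations have large center.

\begin{proof}[Proof of Theorem \ref{center}]
We check the hypotheses of Theorem \ref{centerp} for almost all $\kk$. The variety $X$ has rational Gorenstein singularities \cite[Proposition 1.3]{B}, so it is klt. By \cite{H,MS}, almost all reductions of such a variety are strongly $F$-regular, and in particular Frobenius split.

Let $\beta$ be a skew-symmetric biderivation of $\OO$ of degree $-e\le-2\ell$, over $\CC$. The formula $\gamma(\theta_f,\theta_g)=\beta(f,g)$ defines a $2$-form on $X^\circ$ of weight $2\ell-e\le0$. By \cite[Theorem 5.2]{Ke}, forms on the smooth loci of klt varieties admit a functorial pull-back along all morphisms. It agrees with the usual pull-back at smooth points mapping to smooth points.

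Apply this to the map $\mathbb A^1\times X^\circ\to X$ given by the grading. We obtain a regular $2$-form on $\mathbb A^1\times X^\circ$. Its restriction to $\{t\}\times X^\circ$ is $t^{2\ell-e}\gamma$ for $t\ne0$. Its restriction to $\{0\}\times X^\circ$ is zero, because there the map factors through a point. Since $2\ell-e\le0$, this forces $\gamma=0$, and so $\beta=0$.

Finally, fix homogeneous generators $x_i$ and relations $P_s$ of $\OO_S$. A skew-symmetric biderivation of degree $-e$ is the same as a skew-symmetric matrix with entries $b_{ij}$ of degree $\deg x_i+\deg x_j-e$, such that $\sum_i(\partial P_s/\partial x_i)b_{ij}=0$ for all $s,j$. For $e>2\max\deg x_i$ all entries vanish. Each of the finitely many remaining $e\ge2\ell$ gives a finite linear system over $S$ with no nonzero complex solution. It therefore has no nonzero solution over almost all $\kk$.
\end{proof}

\section{Galois covers}\label{s:covers}

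We begin with standard facts about finite extensions. Let $B\subset R$ be Noetherian domains, with $R$ generated by $r$ elements as a left $B$-module. Right multiplication by a nonzero element of $R$ is injective, hence bijective, on the finite dimensional left $D(B)$-space $D(B)R$. So $D(R)=D(B)R$. This space has dimension at most $r$, and each of its elements has the form $b^{-1}x$ with $b\in B$, $x\in R$.

Every $x\in R$ satisfies an equation $x^m=\sum_{i<m}b_ix^i$ with $b_i\in B$. Hence
\begin{equation}\label{bound}
w(x)\le\max(0,w(b_0),\dots,w(b_{m-1}))
\end{equation}
whenever $-w$ is a valuation on a ring in which this equation holds. A bound of this kind is used in the proof of \cite[Theorem 4.1]{T4}.

Now let $R$ be a complex almost commutative domain and let $W\le\Aut(R)$ be finite. Then $R^W$ is a finitely generated Noetherian algebra and $R$ is finite over it \cite{M,MSm}. By the above, $D(R)^W=D(R^W)$. A finite group of outer automorphisms of a skew field is the full group of automorphisms fixing its fixed subfield \cite{J}. So Lemma \ref{outer} gives
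\begin{equation}\label{galois}
\Aut(R/R^W)=W.
\end{equation}

For the rest of this section $A$ satisfies Assumption \ref{ass}. Fix an algebraic closure of $\Frac\OO$. Let $\tilde\OO$ be the integral closure of $\OO$ in the maximal subextension that is unramified at all height one primes of $\OO$. By purity of the branch locus, this extension has Galois group $\Pi$. So $\tilde\OO$ is a finite $\OO$-module.

\begin{defin}
A \emph{degree function} on an algebra $C\supset A$ is a function $w:C\setminus\{0\}\to\frac1N\mathbb Z$, for some $N$, which extends $\deg$ on $A$ and satisfies
\begin{gather*}
w(xy)=w(x)+w(y),\qquad w(x+y)\le\max(w(x),w(y)),\\
w([x,y])\le w(x)+w(y)-\ell,
\end{gather*}
where $w(0)=-\infty$. A \emph{Galois cover} of $A$ with group $\Gamma$ is an algebra $C\supset A$ admitting a degree function, together with a finite group $\Gamma\le\Aut(C)$ such that $C^\Gamma=A$.
\end{defin}

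We do not assume that $w$ is $\Gamma$-invariant or bounded below; both will follow. Recall that a filtration on a left $A$-module is \emph{good} if it is bounded below and its associated graded module is finite over $\OO$. The Rees module of a good filtration is Noetherian, and any two good filtrations differ by a bounded amount.

\begin{lemma}\label{geometry}
Let $C$ be a Galois cover with group $\Gamma$ and degree function $w$. Then $M=\Gr_wC$ embeds into $\tilde\OO$ over $\OO$, and $C$ is an almost commutative domain, finite over $A$. The function $w$ is the only degree function on $C$, and $\Gamma$ is a quotient of $\Pi$.
\end{lemma}

\begin{proof}
Put $\|x\|=\max_{\gamma\in\Gamma}w(\gamma x)$. This defines a $\Gamma$-invariant filtration. Its associated graded algebra $M'$ is commutative and satisfies $(M')^\Gamma=\OO$. It embeds into the product of the domains $\Gr_{w\circ\gamma}C$. Every element of $M'$ satisfies a monic equation of degree $|\Gamma|$ over $\OO$. So the image of $M'$ in each factor lies in the integral closure of $\OO$ in a finite field extension. Thus $M'$ is reduced and finite over $\OO$. In particular it has no elements of negative degree, and $\|\cdot\|$ is a good filtration.

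It follows that $C$ is finite over $A$. Taking leading terms in an equation $x^m=\sum a_ix^i$ shows that the Poisson domain $M$ is algebraic over $\OO$. For $s\ge0$ put
$$C^s_j=\{x\in C: w(x)\le j,\ \|x\|\le j+s\}.$$
The Rees module $\bigoplus_jC^s_j$ is contained in a shift of the Rees module of $\|\cdot\|$, so it is finitely generated. Its image $M_s$ in $M$ is therefore a finite $\OO$-module. It is stable under $\{\OO,-\}$, because $[A_{\le i},C^s_j]\subset C^s_{i+j-\ell}$. Also $M=\bigcup_sM_s$.

Let $\pp$ be a height one prime of $\OO$ and let $t$ be a uniformizer of $\OO_\pp$. Some $\OO_\pp$-linear combination $\partial$ of the fields $\theta_f$ satisfies $\partial t=1$. The completion of $\OO_\pp$ is $\kappa[[t]]$, where $\kappa$ is the kernel of $\partial$, and there $\partial=d/dt$. Take any embedding of $M$ over $\OO$ into the field of Puiseux series over $\bar\kappa$. It commutes with $\partial$, since derivations extend uniquely to algebraic extensions.

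The module $(M_s)_\pp$ is finitely generated and stable under $\partial$. So for $x\in M_s$, the $t$-adic orders of the elements $\partial^ix$ are bounded below. Hence $x$ involves no negative or fractional power of $t$. As $\pp$ and the embedding were arbitrary, $M$ is integral over $\OO$ and its fraction field is unramified at every $\pp$. That is, $M$ embeds into $\tilde\OO$.

Thus $M$ is a domain finite over $\OO$, so $w\ge0$ and $w$ defines a good filtration. After rescaling $w$, we see that $C$ is almost commutative. The same argument applies to any other degree function $w'$, so $w-w'$ is bounded. Evaluating on powers gives $w=w'$. In particular $w$ is $\Gamma$-invariant. Then $\Gamma$ acts faithfully on $M$ with invariants $\OO$. So it is the Galois group of a subextension of $\Frac\tilde\OO$.
\end{proof}

The following proposition is the main step. The filtrations of the algebras in it are unrelated to one another, and the centers modulo $p$ are what allows us to compare them.

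\begin{prop}\label{key}
Let $G\le\Aut(A)$ be finite and put $B=A^G$. Let $R_1\supset A$ and $R_2\supset B$ be finite extensions which are almost commutative domains. Then there is a Galois cover $C$ of $A$, with embeddings $R_1\to C$ over $A$ and $R_2\to C$ over $B$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of reductions.}
Choose $r$ such that both $R_j$ are generated by $r$ elements as left $B$-modules. Choose models of $A,R_1,R_2$ over a ring $S$ which is smooth over $\mathbb Z$ and contains $1/|G|$. All these algebras, and $B$, are finitely generated. So after enlarging $S$ we may assume the following: $G$ acts on $A_S$, the inclusions are defined over $S$, and each $R_{j,S}$ is generated by $r$ elements over $B_S=A_S^G$.

For almost all $\kk$ we have $p>\max(2,\ell,(r^2)!)$, the group $G$ acts faithfully on $A_\kk$, and $B_\kk=A_\kk^G$. The algebras $A_\kk,B_\kk,R_{j,\kk}$ are then domains of Gelfand--Kirillov dimension $2n$. The maps between them are finite, hence injective, because a proper quotient of such a domain has smaller dimension. By smoothness, $S\to\kk$ lifts to $W_2(\kk)$, so Proposition \ref{free} is available.

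In Steps 2--4 we fix such a $\kk$ with $\Gr Z(A_\kk)=\OO_\kk^p$, and we drop the subscript $\kk$.

\emph{Step 2: the extensions come from the center.}
Put $Z=Z(A)$ and $Z_0=Z^G$, with fraction fields $K$ and $K_0$. Let $\qq$ be a height one prime of $Z_0$. By Proposition \ref{free}, $Z_\qq$ is an \'etale Galois extension of $Z_{0,\qq}$ with group $G$. By Proposition \ref{azumaya} and Galois descent, $B_\qq$ is an Azumaya algebra over $Z_{0,\qq}$ and
$$A_\qq=B_\qq\otimes_{Z_{0,\qq}}Z_\qq.$$
In particular $D(B)$ is a finite dimensional central division algebra over $K_0$.

Let $R=R_j$. The skew field $D(R)$ is a finite dimensional left $K_0$-space, so it is PI. A PI filtered deformation of a commutative domain in characteristic $p$ has PI degree a power of $p$ \cite[Corollary 3.2]{E}. Thus the dimension of $D(R)$ over its center $L_j$ is a power of $p$. The dimension of $D(R)$ over the division subalgebra $D(B)L_j$ divides this number, and it is at most $r<p$. So $D(R)=D(B)L_j$. It follows that $K_0\subset L_j$ and
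$$D(R_j)=D(B)\otimes_{K_0}L_j,\qquad[L_j:K_0]\le r.$$
Since $K$ commutes with $D(B)$, we also have $K\subset L_1$.

\emph{Step 3: a common order.}
The extensions $L_j/K_0$ are separable, as their degrees are less than $p$. Let $L$ be the Galois closure over $K$ of a compositum of $L_1$ and $L_2$ over $K_0$. Its Galois group $\Gamma$ has order at most $(r^2)!<p$. Let $T$ be the integral closure of $Z_0$ in $L$, and put
$$E=D(B)\otimes_{K_0}L=D(A)\otimes_KL,\qquad\Lambda=\bigcap_\qq B_\qq\otimes_{Z_{0,\qq}}T_\qq\subset E.$$
The group $\Gamma$ acts on $\Lambda$, and $\Lambda^\Gamma=\bigcap_\qq A_\qq=A$ by Proposition \ref{azumaya}.

Since $B_\qq$ is Azumaya, $R_{j,\qq}$ is generated by $B_\qq$ and its centralizer. This centralizer lies in $L_j$ and is finite over $Z_{0,\qq}$, so it lies in $T_\qq$. Hence $R_1,R_2\subset\Lambda$, and these inclusions are the identity on $A$ and $B$ respectively.

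\emph{Step 4: a degree function on $E$.}
Extend the valuation $-\deg$ from $K$ to a valuation $-w$ of $L$. Choose elements $u_i\in A$ whose symbols form a basis of $\Frac\OO$ over $\Frac\OO^p$. They form a $K$-basis of $D(A)$, and $\deg\sum u_ic_i=\max(\deg u_i+\deg c_i)$ for $c_i\in K$. Define
$$w\Big(\sum u_il_i\Big)=\max(\deg u_i+w(l_i)),\qquad l_i\in L.$$
This is an algebra filtration on $E$. It extends $\deg$, and $w([x,y])\le w(x)+w(y)-\ell$, as one checks on the basis. Its associated graded algebra is $\Gr D(A)\otimes_{\Gr K}\Gr L$. On the level of fraction fields, the first factor is purely inseparable over $\Gr K$. The second has degree less than $p$, so it is separable. Hence the tensor product is a domain. Thus $w$ is multiplicative and $E$ is a division algebra. The values of $w$ lie in $\frac1N\mathbb Z$, where $N=|\Gamma|!$.

We claim that
\begin{equation}\label{product}
\sum_{\gamma\in\Gamma}w(\gamma x)\ge0\qquad\text{for }0\ne x\in\Lambda.
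\end{equation}
By Wedderburn's factorization theorem, the reduced norm $\Nrd(y)$ of $y\in E$ is a product of $p^n$ conjugates of $y$. So $w(\Nrd y)=p^nw(y)$. For $0\neq x\in\Lambda$ we have $\Nrd x\in T$. Hence $\prod_\gamma\Nrd(\gamma x)$ is a nonzero element of $Z$, and its degree is nonnegative. This proves \eqref{product}.

\emph{Step 5: return to characteristic zero.}
The ring $S$ is countable and $A$ has large center. So there is a sequence of homomorphisms $S\to\kk_i$ as in Step 1, with $\Gr Z(A_{\kk_i})=\OO_{\kk_i}^{p_i}$, such that each nonzero element of $S$ is killed by only finitely many of them. Let $\Lambda_i,\Gamma_i,w_i$ be the objects constructed above. Passing to a subsequence, we may assume that $\Gamma_i=\Gamma$ is constant.

Fix a nonprincipal ultrafilter. The ultraproduct $\mathbb K$ of the fields $\kk_i$ is algebraically closed, contains $S$, and has the cardinality of the continuum. So it is isomorphic to $\CC$ over $S$, and we fix such an isomorphism.

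Let $C$ be the subalgebra of the ultraproduct of the $\Lambda_i$ consisting of the classes of sequences $(x_i)$ for which all $w_i(\gamma x_i)$ are bounded above. For $0\ne x\in C$, the sequence $w_i(x_i)$ is also bounded below along the ultrafilter, by \eqref{product}. Its limit $w(x)\in\frac1N\mathbb Z$ is therefore defined. The invariants $C^\Gamma$ are the elements of bounded degree in the ultraproduct of the $A_{\kk_i}$, that is, $C^\Gamma=A_S\otimes_S\mathbb K=A$. So $w$ is a degree function, and $C$ is a Galois cover whose group is the image of $\Gamma$ in $\Aut(C)$.

Finally, $R_j=R_{j,S}\otimes_S\mathbb K$ embeds into the ultraproduct of the $\Lambda_i$. Each $x\in R_j$ satisfies a monic equation with coefficients in $B\subset A$. Applying \eqref{bound} to the functions $w_i\circ\gamma$, which all agree with $\deg$ on $A_{\kk_i}$, gives $x\in C$.
\end{proof}

\section{Rigidity results}

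\begin{proof}[Proof of Theorem \ref{cover}]
Consider an ascending chain of Galois covers of $A$. By Lemma \ref{geometry}, their degree functions are compatible, and the union of their associated graded algebras embeds into the Noetherian $\OO$-module $\tilde\OO$. So the chain stabilizes. Since $A$ is a Galois cover of itself, there is a Galois cover $\tilde A$ such that every embedding of $\tilde A$ into a Galois cover over $A$ is onto. By Lemma \ref{geometry} and \eqref{galois}, its group is $\pi(A)=\Aut(\tilde A/A)$, and this is a quotient of $\Pi$.

To prove (1), apply Proposition \ref{key} with $R_1=\tilde A$ and with $R_2$ the given extension. By maximality, $C=\tilde A$.

Next, every injective endomorphism $\psi$ of $\tilde A$ fixing $A^G$ pointwise is bijective. Indeed, for $x\in\tilde A$, all the elements $\psi^i(x)$ satisfy the same monic equation over $A^G$. By \eqref{bound} they span a finite dimensional space. On this space $\psi$ is injective, hence onto.

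Let $\phi:A^G\to A'^H$ be an isomorphism. Through $\phi$, we may view $\tilde A$ as a finite extension of $A'^H$, and $\tilde A'$ as a finite extension of $A^G$. By (1), there are embeddings $\tilde A\to\tilde A'$ and $\tilde A'\to\tilde A$ extending $\phi$ and $\phi^{-1}$. Both composites are bijective by the previous paragraph. This proves (3). The same argument proves the uniqueness of $\tilde A$.

By (3) for the trivial groups, every automorphism of $A$ extends to $\tilde A$. The extensions of the elements of $G$ form a finite group, which maps onto $G$ with kernel $\pi(A)$. Its fixed ring is $(\tilde A^{\pi(A)})^G=A^G$. By \eqref{galois} this group is $\tilde G$, which proves (2).

By (2), an automorphism $\psi$ of $\tilde A$ maps $A^G$ onto $A^H$ if and only if $\psi\tilde G\psi^{-1}=\tilde H$. Together with (3), this gives the last two assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
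In both cases $A$ satisfies Assumption \ref{ass}; in the first case this is Theorem \ref{center}. Extend $\phi$ to an automorphism $\psi$ of $\tilde A$, so that $\psi\tilde G\psi^{-1}=\tilde H$. Then $G$ and $H$ are quotients of isomorphic finite groups by isomorphic normal subgroups. Part (1) follows from the Jordan--H\"older theorem.

Suppose that $|G|=|H|$ is prime to $|\pi(A)|$. In each of $\tilde G$ and $\tilde H$, the subgroup $\pi(A)$ is then the set of elements of order dividing $|\pi(A)|$. So $\psi$ normalizes $\pi(A)$. Hence it preserves $A=\tilde A^{\pi(A)}$, and its restriction to $A$ conjugates $G$ to $H$.
\end{proof}

\begin{remark}\label{better}
The proof shows that Theorem \ref{main} holds for every $A$ satisfying Assumption \ref{ass}, with $\pi(A)$ in place of $\Pi$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{endo}]
The map $\phi$ is injective, by comparison of Gelfand--Kirillov dimensions. View $\tilde A$ as a finite extension of $A$ through $\phi$. Theorem \ref{cover}(1) gives an injective homomorphism $j:\tilde A\to\tilde A$ such that $j(\phi(a))=a$ for $a\in A$. Then $A\subset j(A)\subset j^2(A)\subset\cdots$ is a chain of left $A$-submodules of $\tilde A$, so it stabilizes. As $j$ is injective, $j(A)=A=j(\phi(A))$. Therefore $\phi(A)=A$.
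\end{proof}

\section{The case of Weyl algebras and enveloping algebras}

For the Weyl algebra $A_n(\CC)$ the group $\Pi$ is trivial, so the algebra is its own universal cover. Theorem \ref{cover} gives the following.

\begin{cor}
Let $G,H$ be finite groups of automorphisms of $A_n(\CC)$. Then $A_n(\CC)^G\cong A_n(\CC)^H$ if and only if $G$ and $H$ are conjugate in $\Aut(A_n(\CC))$. The automorphism group of $A_n(\CC)^G$ is $N(G)/G$, where $N(G)$ is the normalizer of $G$ in $\Aut(A_n(\CC))$.
\end{cor}

Let the group $\mu_m$ of $m$-th roots of unity act on $A_1(\CC)$ by $x\mapsto\zeta x$, $\partial\mapsto\zeta^{-1}\partial$. The next example shows that the coprimality condition in Theorem \ref{main} cannot be dropped at any prime.

\begin{prop}\label{sharp}
For a prime $q$, the algebra $A=A_1(\CC)^{\mu_q}\otimes A_1(\CC)$ quantizes a conical symplectic singularity with $\Pi=\mathbb Z/q$, and it is not strongly rigid.
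\end{prop}

\begin{proof}
The singularity is $(\CC^2/\mu_q)\times\CC^2$. Let $G=\mu_{q^2}$ act on the second factor, and let $H=(\mu_{q^2}/\mu_q)\times\mu_q$ act factorwise. Both fixed rings are isomorphic to $A_1(\CC)^{\mu_q}\otimes A_1(\CC)^{\mu_{q^2}}$, but only $G$ is cyclic.
\end{proof}

\begin{remark}
Almost commutativity is needed in Theorem \ref{cover}(1). Take two copies of $A_1(\CC)$ and let the generators of different copies anticommute. The resulting domain is finite over $A_2(\CC)^{\mu_2\times\mu_2}$. It does not embed into $A_2(\CC)$, where no two nonzero elements anticommute.
\end{remark}

The group $\pi(A)$ can be smaller than $\Pi$. Let $\g$ be a complex semisimple Lie algebra, with Weyl group $W$, weight lattice $P$ and root lattice $Q$. For $\lambda\in\mathfrak h^*$, let $U_\lambda$ be the corresponding central reduction of $U(\g)$, normalized so that it depends only on the linear orbit $W\lambda$. It quantizes the nilpotent cone, which is a conical symplectic singularity with $\ell=1$ and $\Pi\cong P/Q$.

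\begin{cor}
Suppose that $(W\lambda-\lambda)\cap P\subset Q$; for example, $\lambda$ may be integral or very general. Then $\pi(U_\lambda)=1$. Hence every isomorphism $U_\lambda^G\to U_\lambda^H$ between fixed rings of finite groups extends to an automorphism of $U_\lambda$ which conjugates $G$ to $H$.
\end{cor}

\begin{proof}
Put $A=U_\lambda$. Since $\ell=1$, the adjoint action of $\g$ preserves the filtration of $\tilde A$. So it integrates to the simply connected group $\mathbf G$. Let $V\subset\tilde A$ be an irreducible $\g$-submodule. The left $A$-module $VA$ is a nonzero quotient of the $\g$-module $V\otimes A$. By Kostant's theorem \cite{Ko}, a central character occurring in such a quotient is that of $\lambda+\mu$ for a weight $\mu$ of $V$. Thus $\lambda+\mu\in W\lambda$ for some such $\mu$, and so $\mu\in Q$. It follows that the center of $\mathbf G$ acts trivially on $\tilde A$.

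By Lemma \ref{geometry}, the normalization of $\Gr\tilde A$ defines a connected $\mathbf G$-equivariant \'etale cover of the regular nilpotent orbit, of degree $|\pi(A)|$. The stabilizer of a regular nilpotent element is the product of its identity component and the center of $\mathbf G$. Since the center acts trivially, the cover has degree one. Now apply Remark \ref{better}.
\end{proof}

\begin{remark}
For a conical symplectic singularity with no slices of type $E_8$, Losev \cite{L} classified the irreducible Harish-Chandra bimodules of full support by the irreducible representations of an explicit quotient of $\Pi$. It is natural to expect that this quotient is $\pi(A)$. We neither prove nor use this.
\end{remark}

\begin{thebibliography}{MSm}

\bibitem[AHV]{AHV}
J.~Alev, T.~J.~Hodges, J.-D.~Velez, {\em Fixed rings of the Weyl algebra $A_1(\mathbb C)$}, J. Algebra 130 (1990), 83--96.

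\bibitem[AP]{AP}
J.~Alev, P.~Polo, {\em A rigidity theorem for finite group actions on enveloping algebras of semisimple Lie algebras}, Adv. Math. 111 (1995), 208--226.

\bibitem[B]{B}
A.~Beauville, {\em Symplectic singularities}, Invent. Math. 139 (2000), 541--549.

\bibitem[BK]{BK}
R.~Bezrukavnikov, D.~Kaledin, {\em Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. 21 (2008), 409--438.

\bibitem[BKK]{BKK}
A.~Belov-Kanel, M.~Kontsevich, {\em The Jacobian conjecture is stably equivalent to the Dixmier conjecture}, Mosc. Math. J. 7 (2007), 209--218.

\bibitem[BL]{BL}
J.~Bell, B.~Li, {\em Filtered deformations of three-variable polynomial algebras}, arXiv:2609.06710.

\bibitem[CEW]{CEW}
J.~Cuadra, P.~Etingof, C.~Walton, {\em Semisimple Hopf actions on Weyl algebras}, Adv. Math. 282 (2015), 47--55.

\bibitem[E]{E}
P.~Etingof, {\em A PI degree theorem for quantum deformations}, J. Algebra 466 (2016), 308--313.

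\bibitem[H]{H}
N.~Hara, {\em A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. 120 (1998), 981--996.

\bibitem[J]{J}
N.~Jacobson, {\em The fundamental theorem of the Galois theory for quasi-fields}, Ann. of Math. 41 (1940), 1--7.

\bibitem[Ka]{Ka}
N.~Katz, {\em Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. 18 (1972), 1--118.

\bibitem[Ke]{Ke}
S.~Kebekus, {\em Pull-back morphisms for reflexive differential forms}, Adv. Math. 245 (2013), 78--112.

\bibitem[Ko]{Ko}
B.~Kostant, {\em On the tensor product of a finite and an infinite dimensional representation}, J. Funct. Anal. 20 (1975), 257--285.

\bibitem[KR]{KR}
V.~Kac, A.~Radul, {\em Poisson structures for restricted Lie algebras}, The Gelfand Mathematical Seminars, 1996--1999.

\bibitem[L]{L}
I.~Losev, {\em Harish-Chandra bimodules over quantized symplectic singularities}, arXiv:1810.07625.

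\bibitem[M]{M}
S.~Montgomery, {\em Fixed rings of finite automorphism groups of associative rings}, Lecture Notes in Math. 818, Springer, 1980.

\bibitem[MS]{MS}
V.~B.~Mehta, V.~Srinivas, {\em A characterization of rational singularities}, Asian J. Math. 1 (1997), 249--271.

\bibitem[MSm]{MSm}
S.~Montgomery, L.~Small, {\em Fixed rings of Noetherian rings}, Bull. London Math. Soc. 13 (1981), 33--38.

\bibitem[N]{N}
Y.~Namikawa, {\em Fundamental groups of symplectic singularities}, Adv. Stud. Pure Math. 74 (2017), 321--334.

\bibitem[T1]{T1}
A.~Tikaradze, {\em On the Azumaya locus of almost commutative algebras}, Proc. Amer. Math. Soc. 139 (2011), 1955--1960.

\bibitem[T2]{T2}
A.~Tikaradze, {\em The Weyl algebra as a fixed ring}, Adv. Math. 345 (2019), 756--766.

\bibitem[T3]{T3}
A.~Tikaradze, {\em Derived invariants of the fixed ring of enveloping algebras of semisimple Lie algebras}, Math. Z. 297 (2021), 475--481.

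\bibitem[T4]{T4}
A.~Tikaradze, {\em Rigidity of quantum algebras}, arXiv:2304.07839.

\bibitem[Ts]{Ts}
Y.~Tsuchimoto, {\em Endomorphisms of Weyl algebra and $p$-curvatures}, Osaka J. Math. 42 (2005), 435--452.

\bibitem[VWW]{VWW}
V.~H.~Vu, M.~M.~Wood, P.~M.~Wood, {\em Mapping incidences}, J. Lond. Math. Soc. 84 (2011), 433--445.

\end{thebibliography}
\end{document}
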